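\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, url}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bits}{\{0,1\}^n}

\title{An Encoding Proof of the Edge Isoperimetric Inequalities\\ for Powers of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n^r$ be the graph on $\{0,1\}^n$ whose edges are the pairs at Hamming distance at most $r$. Rashtchian and Raynaud bounded the number of edges of $Q_n^r$ induced by a set of given size, with one inequality for even $r$ and another for odd $r$. We give a short, self-contained proof of both inequalities, with the same constants and in the full range of parameters. The proof describes each edge from one of its endpoints, after sorting the coordinates by how predictable they are from the preceding ones. It applies directly to an arbitrary set, uses neither compressions nor Fourier analysis, and covers both parities in one count.
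\end{abstract}

\section{Introduction}

An isoperimetric inequality says that a set of a given size must have a large boundary. For a set of vertices in a graph, one measure of the boundary is the number of edges leaving the set. When the graph is regular, making this number small amounts to making the number of induced edges large.

A basic example is the hypercube $Q_n$, whose edges are the pairs of vectors in $\bits$ at Hamming distance one. By the theorem of Harper~\cite{harper}, Lindsey~\cite{lindsey}, Bernstein~\cite{bernstein} and Hart~\cite{hart}, no set of $m$ vertices induces more edges than the binary expansions of $0,1,\ldots,m-1$.

Our subject is the $r$th power $Q_n^r$, in which distinct vectors are adjacent whenever their Hamming distance is at most $r$. Write $\mathsf{e}_{\leq r}(\A)$ for the number of edges of $Q_n^r$ induced by $\A \subseteq \bits$, and put
\[
D(m,n,r) := \max\{\mathsf{e}_{\leq r}(\A) :\ \A \subseteq \bits,\ |\A| = m\}.
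\]
Kahn, Kalai and Linial~\cite{kkl} studied this quantity and determined it for $m = 2^{n-1}$. For general $m$, Rashtchian and Raynaud~\cite{rr} proved the two upper bounds stated below.

\subsection{Our results}

We give a new proof of the two main theorems of~\cite{rr}. Throughout, $\log$ has base two and $\ln$ has base $e$. For $2 \leq m \leq 2^n$, let
\[
\ell := \min\left\{ \left\lceil \frac{2\log m}{\log n - \log\log m} \right\rceil,\ \lfloor \log m \rfloor \right\},
\]
where the first term is read as $+\infty$ if $m = 2^n$.

\begin{theorem}[\cite{rr}]\label{thm:even}
For all positive integers $m,n,t$ satisfying $2^t \leq m \leq 2^n$,
\[
D(m,n,2t) \ \leq\ \left(\frac{8e}{t}\right)^{2t} (n\ell)^t\, m.
\]
\end{theorem}

\begin{theorem}[\cite{rr}]\label{thm:odd}
For all positive integers $m,n,t$ satisfying $2^t \leq m \leq 2^n$,
\[
D(m,n,2t+1) \ \leq\ \left(\frac{16e}{2t+1}\right)^{2t+1} (n\ell)^t\, m \log m.
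\]
\end{theorem}

Here is the idea. Given an edge $\{x,y\}$, read $x$ and $y$ from left to right, and at each coordinate ask how likely the bit of $x$ is, in view of the two prefixes read so far. The answer puts the coordinate into one of four classes. A set of size $m$ leaves little room for surprise, so the classes have sizes $O(\ell)$, $O(\log m)$, $O(\sqrt{n\ell})$ and at most $n$. We can recover $y$ from $x$ and the positions, within these classes, of the coordinates where the two differ. Exchanging $x$ and $y$ exchanges the first and last classes on those coordinates. Hence, from the better endpoint, each choice among $n$ positions is offset by a choice among $O(\ell)$.

\paragraph{Tightness.}
The examples in~\cite{rr}, namely Hamming balls for even $r$ and products of a subcube with a Hamming ball for odd $r$, show that neither bound can be improved in general by more than a factor $\exp(\Theta(t))$. That paper also obtains a better constant when $r=2$, with an application to the Kleitman--West problem. We do not reprove this refinement.

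\paragraph{Earlier Work.}
The proof in~\cite{rr} first compresses $\A$ to a left-compressed down-set. It then shows that each member has at most $\ell$ elements above a fixed threshold, using an analytic inequality proved in an appendix. The edges are counted in two lemmas, each split according to parity, and the counts are summed separately for even and odd $r$. We take from~\cite{rr} the idea of counting an edge from the endpoint with more exceptional coordinates, so that factors of $n$ are paired with factors of $\ell$. The new step is to let the exceptional coordinates depend on the edge, in a way that can still be decoded. This removes the need for any structure in $\A$.

Kirshner and Samorodnitsky~\cite{ks} bounded the distance distribution by means of a moment inequality for polynomials on the cube. Their estimate is sharper for even distances. For odd distances it loses a factor that can grow with $n$, so it does not give Theorem~\ref{thm:odd}. For distance two, Mudgal, Schildkraut and Zakharov~\cite{msz} recently improved their estimate by a direct graph-theoretic argument.

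The tools we use are standard. Identity~\eqref{eq:chain} below is the pointwise form of the chain rule for entropy. Encoding arguments are surveyed by Morin, Mulzer and Reddad~\cite{mmr}, and Rao and Yehudayoff~\cite{ry} use encodings that are decoded one coordinate at a time to study anti-concentration on the cube. No result from any of these papers is needed in what follows.

\subsection{Notation and Preliminaries}

Fix $\A \subseteq \bits$ of size $m \geq 2$, write $[n] := \{1,\ldots,n\}$, and set
\[
L := \log m, \qquad h := \lfloor L \rfloor, \qquad s := \sqrt{n\ell}, \qquad v := (n/L)^{1/4}.
\]
Thus $1 \leq \ell \leq h \leq L < 2h$ and $v \geq 1$. Fix also a positive integer $r \leq 3h$. The hypothesis $2^t \leq m$ gives $t \leq h$, so this allows both $r = 2t$ and $r = 2t+1$. By a \emph{close pair} we mean an ordered pair $(x,y)$ of distinct members of $\A$ at Hamming distance at most $r$.

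\begin{proposition}\label{prop:num}
We have $L \leq 2\ell \log(2v)$ and $hv \leq s$. In particular, $\ell \leq h \leq s$.
\end{proposition}

\begin{proof}
By the definition of $\ell$, either $\ell = h$ or $L \leq \ell \log(v^2)$. Each alternative implies both $L \leq 2\ell\log(2v)$ and $h \leq \ell v^2$. The last inequality gives $h^2v^2 \leq L\ell v^4 = n\ell$.
\end{proof}

For $x \in \A$, $i \in [n]$ and $\sigma \in \{0,1\}$, consider the members of $\A$ that agree with $x$ on the first $i-1$ coordinates, and let $p_i(x,\sigma)$ be the proportion of them whose $i$th bit is $\sigma$. The product $\prod_{i=1}^n p_i(x,x_i)$ telescopes to $1/m$, and no factor exceeds $1$. Therefore
\begin{equation}\label{eq:chain}
\prod_{i \in S} p_i(x,x_i) \ \geq\ \prod_{i=1}^n p_i(x,x_i) \ =\ \frac1m \qquad \text{for all } S \subseteq [n].
\end{equation}

\section{Counting the pairs of a given type}

For a close pair $(x,y)$ and $i \in [n]$, define
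\[
q_i = q_i(x,y) := \frac{p_i(x,x_i) + p_i(y,x_i)}{2}.
\]
This number depends only on $x$ and $y_1,\ldots,y_{i-1}$. Put $\theta := 1/(4v)$, and partition $[n]$ into the \emph{classes}
\begin{align*}
C_1 &:= \{i :\ q_i < \theta\}, & C_2 &:= \{i :\ \theta \leq q_i \leq \tfrac12\},\\
C_3 &:= \{i :\ \tfrac12 < q_i \leq 1-\theta\}, & C_4 &:= \{i :\ q_i > 1-\theta\}.
\end{align*}
The \emph{type} of $(x,y)$ is the tuple $(a,b,c,d)$ that counts the coordinates with $x_i \neq y_i$ in $C_1,C_2,C_3,C_4$, respectively.

\begin{lemma}\label{lem:size}
Every close pair satisfies $|C_1| \leq 2\ell$, $|C_2| \leq 4h$, $|C_3| \leq 9s$ and $|C_4| \leq n$.
\end{lemma}

\begin{proof}
If $i \in C_1$, then $p_i(x,x_i) \leq 2q_i < 1/(2v)$. So \eqref{eq:chain} gives $|C_1| \leq L/\log(2v) \leq 2\ell$.

For $0<\tau<1$, let $S_\tau := \{i :\ x_i = y_i,\ q_i \leq \tau\}$. By the AM--GM inequality and \eqref{eq:chain},
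\[
\tau^{|S_\tau|} \ \geq\ \prod_{i \in S_\tau} q_i \ \geq\ \prod_{i \in S_\tau} \sqrt{p_i(x,x_i)\,p_i(y,y_i)} \ \geq\ \frac1m.
\]
Hence $|S_{1/2}| \leq h$ and, since $1-\theta \leq e^{-\theta}$, also $|S_{1-\theta}| \leq (\ln m)/\theta \leq (8\ln 2)hv \leq 6s$. The vectors $x$ and $y$ differ in at most $3h$ coordinates, so $|C_2| \leq h + 3h$ and $|C_3| \leq 6s + 3h \leq 9s$. The bound on $|C_4|$ is trivial.
\end{proof}

\begin{lemma}\label{lem:encode}
The number of close pairs of type $(a,b,c,d)$ is at most
\[
m \cdot \frac{(2\ell)^a}{a!} \cdot \frac{(4h)^b}{b!} \cdot \frac{(9s)^c}{c!} \cdot \frac{n^d}{d!}.
\]
\end{lemma}

\begin{proof}
Let the \emph{rank} of a coordinate be its position when its class is listed in increasing order. Encode $(x,y)$ by recording $x$ and, for each class, the set of ranks of the coordinates in that class where $x$ and $y$ differ. By Lemma~\ref{lem:size}, pairs of the given type have at most
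\[
m \binom{2\ell}{a}\binom{4h}{b}\binom{\lfloor 9s \rfloor}{c}\binom{n}{d}
\]
encodings, and this is at most the stated bound.

It remains to see that the encoding determines $y$. Suppose that $y_1,\ldots,y_{i-1}$ have been recovered. Together with $x$, they determine $q_1,\ldots,q_i$, and hence the class and the rank of $i$. The set recorded for that class then tells us whether $y_i = x_i$.
\end{proof}

\section{The general case for even and odd distances}

\subsection{Choosing the endpoint}

For $j \geq 1$, set $W_j := s^j$ if $j$ is even, and $W_j := h s^{j-1}$ if $j$ is odd.

\begin{lemma}\label{lem:orient}
Let $x,y \in \A$ be at Hamming distance $j$, where $1 \leq j \leq r$. Then at least one of $(x,y)$ and $(y,x)$ has a type $(a,b,c,d)$ satisfying
\begin{equation}\label{eq:good}
\ell^a h^b s^c n^d \leq W_j.
\end{equation}
\end{lemma}

\begin{proof}
If $x_i \neq y_i$, then $q_i(x,y) + q_i(y,x) = 1$. So reversing the pair exchanges $a$ and $d$, and we may choose the order so that $a \geq d$. If $j$ is odd, we may also ensure that $a-d+b \geq 1$. Indeed, this is automatic when $a>d$. When $a = d$, the number $b+c$ is odd, so some $i$ with $x_i \neq y_i$ has $q_i \in [\theta,1-\theta]$, and this $i$ lies in $C_2$ for at least one of the two orders. Now $n\ell = s^2$ and $\ell \leq h \leq s$ give
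\[
\ell^a h^b s^c n^d \ =\ \ell^{a-d} h^b s^{c+2d} \ \leq\ h^{a-d+b} s^{c+2d} \ \leq\ W_j,
\]
because $(a-d+b) + (c+2d) = j$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}]
Let $1 \leq j \leq r$. By Lemma~\ref{lem:orient}, the unordered pairs of $\A$ at distance exactly $j$ are all counted if we sum the bound of Lemma~\ref{lem:encode} over the types with $a+b+c+d=j$ that satisfy \eqref{eq:good}. By the multinomial theorem, their number is therefore at most
\[
m W_j \sum_{a+b+c+d=j} \frac{2^a\, 4^b\, 9^c}{a!\,b!\,c!\,d!} \ =\ m\,\frac{16^j W_j}{j!}.
\]
Each ratio $W_{j+1}/W_j$ equals $h$ or $s^2/h$, and so is at least $h \geq r/16$. Thus $16^j W_j \leq 16^r W_r\, r^{j-r}$, and
\[
\mathsf{e}_{\leq r}(\A) \ \leq\ m \left(\frac{16}{r}\right)^r W_r \sum_{j=1}^r \frac{r^j}{j!} \ \leq\ \left(\frac{16e}{r}\right)^r W_r\, m.
\]
Since $W_{2t} = (n\ell)^t$ and $W_{2t+1} \leq (n\ell)^t \log m$, taking $r = 2t$ gives Theorem~\ref{thm:even}, and taking $r = 2t+1$ gives Theorem~\ref{thm:odd}.
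\end{proof}

\section{Some open questions}

The constant $16 = 2+4+9+1$ comes from the four estimates in Lemma~\ref{lem:size}, which we have not optimized. Can an encoding argument give, for fixed odd $r$, the asymptotically best constant? The exact determination of $D(m,n,r)$, asked for in~\cite{rr}, is not addressed by our method. One could also ask whether the classes used here help to describe the sets that come close to the bounds, since they are defined on the set itself and not on a compression of it.

\begin{thebibliography}{99}

\bibitem{bernstein}
A.~J. Bernstein.
\newblock Maximally connected arrays on the $n$-cube.
\newblock {\em SIAM J. Appl. Math.}, 15:1485--1489, 1967.

\bibitem{harper}
L.~H. Harper.
\newblock Optimal assignments of numbers to vertices.
\newblock {\em J. Soc. Indust. Appl. Math.}, 12:131--135, 1964.

\bibitem{hart}
S.~Hart.
\newblock A note on the edges of the $n$-cube.
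\newblock {\em Discrete Math.}, 14:157--163, 1976.

\bibitem{kkl}
J.~Kahn, G.~Kalai and N.~Linial.
\newblock The influence of variables on Boolean functions.
\newblock In {\em Proc. 29th IEEE Symposium on Foundations of Computer Science}, pages 68--80, 1988.

\bibitem{ks}
N.~Kirshner and A.~Samorodnitsky.
\newblock A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres.
\newblock {\em IEEE Trans. Inform. Theory}, 67, 2021. arXiv:1909.11929.

\bibitem{lindsey}
J.~H. Lindsey.
\newblock Assignment of numbers to vertices.
\newblock {\em Amer. Math. Monthly}, 71:508--516, 1964.

\bibitem{mmr}
P.~Morin, W.~Mulzer and T.~Reddad.
\newblock Encoding arguments.
\newblock {\em ACM Comput. Surv.}, 50(3), 2017.

\bibitem{msz}
A.~Mudgal, C.~Schildkraut and D.~Zakharov.
\newblock Additive energy, Freiman's lemma, and an edge-isoperimetric problem on the boolean cube.
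\newblock arXiv:2611.04644, 2026.

\bibitem{ry}
A.~Rao and A.~Yehudayoff.
\newblock Anti-concentration and the Exact Gap-Hamming problem.
\newblock arXiv:2201.01374, 2022.

\bibitem{rr}
C.~Rashtchian and W.~Raynaud.
\newblock Edge isoperimetric inequalities for powers of the hypercube.
\newblock {\em Electron. J. Combin.}, 29(1):P1.47, 2022. arXiv:1909.10435.

\end{thebibliography}

\end{document}
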